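\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\tM}{\widetilde{\mathbb{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Ric}{Ric}
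\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Transverse Laplacians and de Rham cohomology\\ of arbitrary Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the second term of the spectral sequence of a Riemannian foliation with positive transverse Ricci curvature, in terms of its first column and of the basic cohomology of the universal cover. It follows that a compact manifold with a Riemannian foliation of dimension $m$ and codimension $n$ has no de Rham cohomology in degrees $m<k<n$ when the transverse curvature operator is $\lceil n/2\rceil$-positive. Nothing is assumed about the leaves or about the horizontal distribution.
\end{abstract}

\section{Introduction}

Bochner's technique \cite{Bo} turns a pointwise inequality on curvature into the vanishing of a cohomology group. Its classical application in higher degrees is that a compact oriented $n$-manifold with positive curvature operator is a real homology sphere \cite{GM}. Call a curvature operator with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ \emph{$l$-positive} if
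\[
\lambda_1+\dots+\lambda_{\lfloor l\rfloor}+(l-\lfloor l\rfloor)\lambda_{\lfloor l\rfloor+1}>0,
\]
and \emph{$l$-nonnegative} if the weak inequality holds. Petersen and Wink \cite{PW} showed that $\lceil n/2\rceil$-positivity is enough, and Wink \cite{Wi} has recently relaxed this further for $n\ge6$. Here we ask what such conditions say about a foliated manifold when they are imposed only transversally to the leaves.

Most transverse curvature theorems concern the leaf space or the basic cohomology, see for instance \cite{He,MRT,Ro,CN}. The \emph{full} de Rham cohomology was considered by Baudoin and Grong. For a Riemannian foliation of dimension $m$ and codimension $n$ on a compact oriented manifold $\M$, they prove in \cite[Theorem 4.3]{BG} that $H^k_{dR}(\M)=0$ for $m<k<n$ under four assumptions:
\begin{enumerate}[(1)]
\item the leaves are totally geodesic;
\item the horizontal distribution is bracket generating of step two;
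\item the torsion $T$ of the Bott connection satisfies $\nabla_ZT=0$ for all vertical $Z$;
\item the horizontal curvature operator $R_\ch$ is positive.
\end{enumerate}
Their Laplacian on forms is studied further in \cite{BGV}, still for totally geodesic leaves. The recent papers \cite{Ba,BY} dispense with (1), but deal with comparison theorems and curvature dimension inequalities for functions.

We remove (1), (2) and (3), weaken (4), and obtain information in the remaining degrees as well. The following special case of Theorem \ref{main} shows the kind of statement we are after.

\begin{theorem}\label{intro}
Let $\M$ be a compact connected manifold with a Riemannian foliation of dimension $m\ge1$ and codimension $n\ge m+2$. If $R_\ch$ is $\lceil n/2\rceil$-positive, then
\[
H^k_{dR}(\M)=0\qquad\text{for } m<k<n.
\]
If moreover $\M$ is oriented and the foliation is transversally oriented, the other Betti numbers satisfy $b_k=b_{m-k}=b_{n+k}$ for $0\le k\le m$. In particular $b_m=b_n=1$.
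\end{theorem}

So the range $m<k<n$ cannot be enlarged for any of these oriented foliations. When the leaves are the fibers of a submersion, the theorem follows from \cite{PW} and the Leray--Serre spectral sequence. In general the leaves need not be closed. The cohomology of the fiber is then replaced by the leafwise cohomology, which can be infinite dimensional and non-Hausdorff. Without (1), horizontal transport does not preserve the metric of the leaves, and the second fundamental form enters the Weitzenb\"ock formula at the same order as the transverse curvature. We therefore make no estimate on $\M$. We invert the transverse Laplacian on a compact model of the leaf space of the universal cover, and carry the result back to $\M$ by sheaf cohomology.

Section 2 contains this invertibility theorem. In Section 3 we deduce from it a formula of Leray--Serre type for the term $E_2$ of the spectral sequence of the foliation. It involves no curvature, and applies for example to every Riemannian foliation of codimension at least $3$ on a compact simply connected manifold. Section 4 gives the vanishing theorems, with coefficients in any flat bundle. There we also return to totally geodesic foliations and bound all their Betti numbers sharply. Two facts about sheaves are proved in the Appendix.

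\medskip

The closest result to our formula for $E_2$ that we know of is the tensor decomposition of \'Alvarez L\'opez \cite{Al}. It concerns Lie foliations whose simply connected structure group is compact, and is proved by averaging over that group. In our setting there is no transitive group to average over. We rely on the structure theory of Molino \cite{Mo1,Mo2} and on two further ideas from the literature. Adding a Casimir operator to make a transverse operator elliptic is due to El Kacimi-Alaoui \cite{EK}. The compact model of Proposition \ref{model} is a frame bundle version of a construction of Haefliger and Salem \cite{HS}, which we prove in the form we need. What we add is that these tools control the leafwise cohomology in all degrees, and not only the basic sections.

\section{Transverse Laplacians on leafwise cohomology}

This section is devoted to the following theorem, whose terms are defined in the next subsection.

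\begin{theorem}\label{transfer}
Assume that $(\M,\F)$ satisfies condition \eqref{C}. Let $\cS$ be a finite direct sum of sheaves of the form $\A^p\otimes\E$, and let $D$ be an endomorphism of $\cS$ of Laplace type. If the lift of $D$ to the universal cover $\tM$ is injective on global sections, then $D$ induces an automorphism of $H^q(\M;\cS)$ for every $q\ge0$.
\end{theorem}

\subsection{Framework}

Throughout, $\M$ is a compact connected manifold without boundary, and $\F$ is a Riemannian foliation of $\M$ of dimension $m$ and codimension $n\ge3$. We fix a bundle-like metric, and write $\V=T\F$ and $\ch=\V^\perp$. Locally, $\F$ is given by Riemannian submersions onto $n$-manifolds, the \emph{local quotients}. Basic tensors are those which are locally pulled back from the local quotients. The curvature operator and the Ricci tensor of the local quotients define $R_\ch$ and $\Ric_\ch$.

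Let $\A^p$ be the sheaf of basic $p$-forms. The operators $d$, $\delta$, $\nabla$ and $\nabla^*\nabla$ of the local quotients define morphisms of sheaves. They satisfy $d^2=\delta^2=0$ and
\begin{equation}\label{weitz}
\Delta:=d\delta+\delta d=\nabla^*\nabla+\cR_p\qquad\text{on }\A^p,
\end{equation}
where $\cR_p$ is the Weitzenb\"ock curvature of the local quotients. It is a symmetric endomorphism of $\wedge^p\ch^*$, and $\cR_1=\Ric_\ch$. Note that $\delta$ contains no mean curvature term.

By $\E$ we denote a flat real vector bundle of finite rank, not necessarily orthogonal, identified with its sheaf of parallel sections. By the Poincar\'e lemma with parameters, the leafwise forms with values in $\wedge^p\ch^*\otimes\E$ are a fine resolution of $\A^p\otimes\E$. Thus $H^q(\M;\A^p\otimes\E)$ is a leafwise cohomology group, and it vanishes for $q>m$. We put no topology on it.

Let $\tF$ be the lift of $\F$ to $\tM$ and $\Gamma$ the group of deck transformations. Flat bundles are trivial on $\tM$. Hence a sheaf $\cS$ as in Theorem \ref{transfer} lifts to a direct sum $\widetilde\cS$ of sheaves of basic forms. We say that $D$ is \emph{of Laplace type} if its lift can be written
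\[
\nabla^*\nabla+A\circ\nabla+B
\]
with basic tensors $A$ and $B$ on $\tM$. Finally, the condition in the theorem is:
\begin{equation}\label{C}
\text{some compact subset of $\tM$ meets every leaf of $\tF$.}\tag{C}
\end{equation}
As the projection onto the leaf space is open, \eqref{C} says that $\tM/\tF$ is compact (though not necessarily Hausdorff).

\begin{example}\label{hebda}
Condition \eqref{C} holds if $\pi_1(\M)$ is finite. It also holds if $\Ric_\ch>0$. Indeed, by Hebda's theorem \cite{He}, a foliation of a connected manifold with a complete bundle-like metric and $\Ric_\ch\ge c>0$ has compact leaf space, and this applies to $\tF$.
\end{example}

\subsection{The transverse frame bundle}

Assume \eqref{C}. Orient $\ch$ over $\tM$, and let $P$ be the universal cover of its bundle of oriented orthonormal frames. Since $n\ge3$, the map $\varpi:P\to\tM$ is a principal bundle with compact connected group $G=SO(n)$ or $G=\mathrm{Spin}(n)$. We recall some standard facts from \cite{Mo2}.

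The foliation $\tF$ lifts to a $G$-invariant foliation $\F_P$, whose leaves cover those of $\tF$. A \emph{transverse field} is a vector field preserving $\F_P$, taken modulo fields tangent to $\F_P$. The standard horizontal fields $X_1,\dots,X_n$ of the transverse Levi-Civita connection and the fundamental fields $U_a$ of a basis of $\mathfrak{so}(n)$ are transverse fields, and they form a frame of $TP/T\F_P$. We denote this frame by $Y_1,\dots,Y_N$. It is lifted from the compact frame bundle over $\M$, so we can and do represent each $Y_i$ by a complete vector field.

The foliation $\F_P$ is therefore transversally complete. By Molino's theorem (\cite{Mo1}, \cite[Chapter 4]{Mo2}), \emph{the closures of its leaves are the fibers of a locally trivial fibration $\rho:P\to W$ onto a manifold.} The global basic functions on $P$ are thus the smooth functions on $W$. The group $G$ acts on $W$, and the $Y_i$ project to vector fields $w_i$ which span $TW$. By \eqref{C}, $W$ is compact. It is simply connected, because $P$ is and $\rho$ has connected fibers.

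The next lemma is also classical, see \cite{Mo2,Se}.

\begin{lemma}\label{molino}
\begin{enumerate}[\rm (a)]
\item There is a vector space $\fa$ of transverse fields commuting with all $Y_i$, such that evaluation at any point is an isomorphism from $\fa$ onto $\ker d\rho/T\F_P$.
\item A basic form on $P$ which is annihilated by $\ker d\rho$ is the pull-back of a form on $W$.
\item There is a smooth positive probability measure $\mu$ on $W$, preserved by $G$ and by all $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The global vector fields preserving $\F_P$ are the fields $Y=Z+\sum\varphi_iY_i$ with $Z$ tangent to $\F_P$ and $\varphi_i\in C^\infty(W)$. They form a Lie algebra, and act by the bracket on sections $\xi$ of $\ker d\rho/T\F_P$. Since $\xi\varphi_i=0$, the value of $[Y,\xi]$ at $x$ depends on $Y$ only through $Y(x)$. This action is thus a connection, and it is flat by the Jacobi identity. As $P$ is simply connected, we can take for $\fa$ the space of parallel sections.

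(b) The values of such a form on the $Y_i$ are basic functions, so they are constant on the fibers of $\rho$. The $w_i$ span $TW$, and the claim follows.

(c) Let $\nu_P$ be the basic $N$-form with $\nu_P(Y_1,\dots,Y_N)=1$. The brackets $[X_i,X_j]$ are combinations of the $U_a$. Bracketing with $U_a$ preserves the span of the $X_i$ and the span of the $U_b$, and has trace zero on each. Hence every $Y_i$ preserves $\nu_P$. By (b), the contraction of $\nu_P$ with a basis of $\fa$ is the pull-back of a volume form on $W$. By (a) this form is preserved by the $w_i$, and so also by the connected group $G$.
\end{proof}

\subsection{A compact model for the leaf space}

\begin{proposition}\label{model}
There exist a principal bundle $\tau:\hW\to W$ with group $\mathbb T^s=\R^s/\Z^s$ and simply connected total space, a subspace $\fh\subseteq\R^s$, and $\mathbb T^s$-invariant vector fields $\bar Y_1,\dots,\bar Y_N$ on $\hW$, with the following properties.
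\begin{enumerate}[\rm (a)]
\item The $\bar Y_i$ and the fundamental fields of a basis of $\fh$ form a frame of $T\hW$.
\item There is a surjective locally trivial fibration $f:P\times\fh\to\hW$ with $\tau(f(x,t))=\rho(x)$.
\item The pull-back by $f$ of the foliation by the orbits of $\fh$ has leaves $L\times\fh$, $L\in\F_P$.
\item Each $Y_i$ has a lift $\hat Y_i$ to $P\times\fh$ which is $f$-related to $\bar Y_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $W$ and $P$ are simply connected, their second cohomology with coefficients in $\Z$ or $\R$ consists of the homomorphisms on $H_2(\,\cdot\,;\Z)$. In both cases the kernel of $\rho^*$ is the annihilator of $\rho_*H_2(P;\Z)$, a subgroup of the finitely generated group $H_2(W;\Z)$. So the integral kernel $\Lambda$ is a direct summand of $H^2(W;\Z)$, and the real kernel is $\Lambda\otimes\R$.

Let $\hW$ be the torus bundle whose Chern classes are a basis of $\Lambda$. The boundary map $\pi_2(W)=H_2(W;\Z)\to\Z^s$ is, up to sign, evaluation of this basis. It is onto because $\Lambda$ is a direct summand, so $\hW$ is simply connected. The bundle $\rho^*\hW$ is trivial, so there is a smooth map $\Upsilon:P\to\hW$ with $\tau\circ\Upsilon=\rho$. Fix a connection form $\omega$ on $\hW$ and write $d\omega=\tau^*F$. The components of $[F]$ are a basis of $\Lambda\otimes\R$.

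Declare the $Y_i$ orthonormal in $TP/T\F_P$. Orthogonal projection onto $\ker d\rho/T\F_P$ gives a basic $\fa$-valued one-form $\theta$ with $\theta(\xi)=\xi$ for $\xi\in\fa$. The functions $\theta(Y_i)$ come from $W$, so
\[
d\theta(\xi,Y_i)=\xi\,\theta(Y_i)-Y_i\,\theta(\xi)-\theta([\xi,Y_i])=0.
\]
By Lemma \ref{molino}(b), $d\theta=\rho^*\Omega$ for a closed $\fa$-valued form $\Omega$, and clearly $\rho^*[\Omega]=0$. Therefore $\Omega=\ell F+d\beta$ for some linear map $\ell:\R^s\to\fa$ and some one-form $\beta$ on $W$. Replace $\theta$ by $\theta-\rho^*\beta$, which is still basic and the identity on $\fa$. Then $\theta-\ell\,\Upsilon^*\omega$ is closed, hence equal to $du$ for a function $u:P\to\fa$.

The map $\ell$ is onto. Indeed, let $\lambda\in\fa^*$ vanish on its image. Then $\lambda\theta=d(\lambda u)$, so $\lambda u$ is basic and comes from $W$. Thus $\lambda(\xi)=\xi(\lambda u)=0$ for all $\xi\in\fa$. Choose a linear right inverse $\sigma$ of $\ell$ and replace $\Upsilon$ by $\Upsilon\cdot\exp(\sigma u)$. We now have
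\[
\ell\,\Upsilon^*\omega=\theta .
\]

Put $\fh=\ker\ell$ and $f(x,t)=\Upsilon(x)\cdot\exp t$. Let $\bar Y_i$ be the lift of $w_i$ with $\omega(\bar Y_i)=\sigma\theta(Y_i)$, where the right side is regarded as a function on $W$. The maps $(d\rho,\theta)$ and $(d\tau,\ell\omega)$ send the tangent spaces of $P$ and of $\hW$ onto $TW\oplus\fa$. Their kernels are respectively $T\F_P$ and the tangent spaces of the orbits of $\fh$. They take the same value on $Y_i$ and on $\bar Y_i$, which proves (a). For a tangent vector $(v,t')$ of $P\times\fh$ we have
\begin{equation}\label{df}
d\tau(df(v,t'))=d\rho(v),\qquad \omega(df(v,t'))=\Upsilon^*\omega(v)+t',\qquad \ell\omega(df(v,t'))=\theta(v).
\end{equation}
The function $b_i=\sigma\theta(Y_i)-\Upsilon^*\omega(Y_i)$ on $P$ takes values in $\fh$. By \eqref{df}, the field $\hat Y_i=(Y_i,b_i)$ satisfies (d). It is complete, since $Y_i$ is complete and $b_i$ does not depend on $t$. The constant fields $(0,t')$ are complete too, and are $f$-related to the fundamental fields of $\fh$.

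So every field of the frame in (a) has a complete lift through $f$. In particular $f$ is a submersion. Composing the flows of these lifts trivializes $f$ over a neighborhood of any point of the connected manifold $\hW$, which gives (b). Finally (c) follows from \eqref{df}.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

We will use the following lemma twice.

\begin{lemma}\label{penal}
Let a compact Lie group $K$ act on a closed manifold $S$, preserving a smooth positive measure, and act orthogonally on a Euclidean space $V$. Take finitely many elements of the Lie algebra of $K$ whose one-parameter groups generate a dense subgroup. Let $B_a$ be the operators by which they act on $C^\infty(S;V)$, and put $C=-\sum B_a^2$. Let $L$ be a differential operator of order at most two such that
\begin{enumerate}[\rm (i)]
\item $L$ commutes with $K$ and is injective on the $K$-invariant elements of $C^\infty(S;V)$;
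\item the second order symbol of $L+C$ is scalar and positive definite.
\end{enumerate}
Then $L+\lambda C$ is bijective on $C^\infty(S;V)$ for all large $\lambda$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ the operator is elliptic of index zero, so it suffices to prove injectivity. Suppose that $(L+\lambda_jC)u_j=0$ with $\|u_j\|_{L^2}=1$ and $\lambda_j\to\infty$. Let $\mathrm{Av}$ be the average over $K$. It commutes with $L$, and $\mathrm{Av}\circ C=0$. So $L\,\mathrm{Av}\,u_j=0$, and $\mathrm{Av}\,u_j=0$ by (i). The $B_a$ are skew-symmetric, and G\aa rding's inequality for $L+C$ gives constants $c,c'>0$ with
\[
c\|u_j\|_{H^1}^2+(\lambda_j-1)\sum_a\|B_au_j\|_{L^2}^2\le c'.
\]
A subsequence therefore converges in $L^2$ to some $u\in H^1$ with $\|u\|_{L^2}=1$, $\mathrm{Av}\,u=0$ and $B_au=0$ for all $a$. The last condition makes $u$ invariant under a dense subgroup, hence under $K$. Then $u=\mathrm{Av}\,u=0$, a contradiction.
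\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\cO_P$ be the sheaf of basic functions on $P$, and $\cO_{\hW}$ the sheaf of smooth functions on $\hW$ annihilated by $\fh$. There is an orthogonal representation $V$ of $G$, a sum of exterior powers, such that $\widetilde\cS$ is the subsheaf of $G$-invariants of $\varpi_*(\cO_P\otimes V)$. Here $G$ acts by $(g\cdot u)(x)=g\,u(xg)$. The covariant derivative corresponds to $u\mapsto(X_1u,\dots,X_nu)$. So the lift of $D$ is the restriction to the invariants of an operator
\[
D_P=-\sum_{i=1}^nX_i^2+\sum_{i=1}^nA_iX_i+B,\qquad A_i,B\in C^\infty(W;\End V),
\]
which acts on $\cO_P\otimes V$ and commutes with $G$.

\emph{Step 1: an injective operator on $W$.} The basis of $\mathfrak{so}(n)$ acts on $\cO_P\otimes V$ by the operators $U_a$ plus constant matrices. Let $C_G$ be minus the sum of their squares. The global sections of $\cO_P\otimes V$ are $C^\infty(W;V)$, and by hypothesis $D_P$ is injective on the invariant ones. Since the $w_i$ span $TW$, Lemma \ref{penal} gives $\lambda\ge1$ such that
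\begin{equation}\label{Dprime}
D':=D_P+\lambda C_G=-\sum_iX_i^2-\lambda\sum_aU_a^2+\sum_iA_i'Y_i+B'
\end{equation}
is injective on $C^\infty(W;V)$. The coefficients $A_i'$ and $B'$ are again functions on $W$.

\emph{Step 2: the model.} Let $\bar D$ be the $\mathbb T^s$-invariant operator on $\hW$ obtained by replacing each field of the frame $(Y_i)$ by the corresponding $\bar Y_i$ on the right of \eqref{Dprime}. It preserves $\cO_{\hW}\otimes V$. Let $\pr:P\times\fh\to P$ be the projection. By Proposition \ref{model}(c), both $f^{-1}\cO_{\hW}$ and $\pr^{-1}\cO_P$ are the sheaf of basic functions of the foliation with leaves $L\times\fh$. By (b) and (d), this identifies the sheaves with endomorphism
\begin{equation}\label{ident}
f^{-1}(\cO_{\hW}\otimes V,\bar D)=\pr^{-1}(\cO_P\otimes V,D').
\end{equation}
Let $K$ be the closure of $\exp\fh$ in $\mathbb T^s$, acting trivially on $V$. If $u\in C^\infty(\hW;V)$ is $K$-invariant and $\bar Du=0$, then $u\circ f$ comes from a global basic function on $P$ annihilated by $D'$. By Step 1 and the surjectivity of $f$, we get $u=0$. Let $C_\fh$ be minus the sum of the squares of the fundamental fields of a basis of $\fh$. By Proposition \ref{model}(a), Lemma \ref{penal} applies, and $\bar D+\lambda'C_\fh$ is bijective on $C^\infty(\hW;V)$ for some $\lambda'$.

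The leafwise de Rham complex $\wedge^\bullet\fh^*\otimes C^\infty_{\hW}\otimes V$ is a fine resolution of $\cO_{\hW}\otimes V$. The operator $\id\otimes(\bar D+\lambda'C_\fh)$ commutes with $\fh$, so it is an endomorphism of this resolution. It extends $\bar D$, since $C_\fh$ vanishes on $\cO_{\hW}\otimes V$, and it is bijective on global sections. Thus $\bar D$ induces an automorphism of $H^\bullet(\hW;\cO_{\hW}\otimes V)$.

\emph{Step 3: from the model to $P$.} Regard a sheaf with an endomorphism as a complex with two terms. The endomorphism is bijective on cohomology in all degrees if and only if this complex has zero hypercohomology. By Step 2 and Lemma \ref{sheaf}(a), the complex \eqref{ident} has zero hypercohomology. As $\pr$ has a section, pull-back by $\pr$ is injective on hypercohomology. Hence $D'$ induces an automorphism of $H^\bullet(P;\cO_P\otimes V)$.

\emph{Step 4: from $P$ to $\M$.} Over a foliation chart $\R^m\times\R^n$ of $\tM$, the foliation $\F_P$ is that of $\R^m\times\R^n\times G$ by the first factor. Its leafwise cohomology vanishes in positive degrees. So the higher direct images of $\cO_P\otimes V$ under $\varpi$ vanish, and
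\[
H^\bullet(P;\cO_P\otimes V)=H^\bullet(\tM;\varpi_*(\cO_P\otimes V)).
\]
Averaging over $G$ is a projection of the sheaf $\varpi_*(\cO_P\otimes V)$ onto $\widetilde\cS$, and it commutes with $D'$. On $\widetilde\cS$ we have $C_G=0$, so $D'$ restricts there to the lift of $D$. This lift therefore induces an automorphism of the direct summand $H^\bullet(\tM;\widetilde\cS)$. Lemma \ref{sheaf}(b) completes the proof.
\end{proof}

\section{Harmonic forms and the spectral sequence of the foliation}

Filtering the $\E$-valued forms on $\M$ by their horizontal degree gives the spectral sequence of $\F$ (see for instance \cite{AK}). It converges to $H^\bullet(\M;\E)$, is concentrated in $0\le p\le n$, $0\le q\le m$, and has
\[
E_1^{p,q}(\E)=H^q(\M;\A^p\otimes\E),
\]
with $d_1$ induced, up to sign, by the sheaf morphism $d$. Let $\bH^p$ be the space of basic $p$-forms $h$ on $\tM$ with $\Delta h=0$. We will see that, under \eqref{C}, it is a finite dimensional representation of $\Gamma$ isomorphic to the basic cohomology $H^p_B(\tF)$. We use the same symbol for the associated flat bundle on $\M$.

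\begin{theorem}\label{E2}
Assume \eqref{C}. For every flat bundle $\E$ and all $p,q$, multiplication $\A^0\otimes\bH^p\to\A^p$ induces an isomorphism
\[
E_2^{0,q}(\bH^p\otimes\E)\ \cong\ E_2^{p,q}(\E).
\]
In particular, $H_B^p(\tF)=0$ implies $E_2^{p,q}(\E)=0$ for all $q$. If $\Gamma$ acts trivially on $H^p_B(\tF)$, then $E_2^{p,q}(\E)\cong H^p_B(\tF)\otimes E_2^{0,q}(\E)$.
\end{theorem}

Condition \eqref{C} cannot be omitted, as the foliation of a torus by parallel subtori shows.

\subsection{Basic Hodge theory on the universal cover}

Let $\Omega_B^p$ be the space of all basic $p$-forms on $\tM$. It is the space of $G$-invariant elements of $C^\infty(W;\wedge^p(\R^n)^*)$. We write $\langle\cdot,\cdot\rangle$ for the pointwise inner product and put $(\alpha,\beta)=\int_W\langle\alpha,\beta\rangle\,d\mu$. The next lemma follows the method of \cite{EK}.

\begin{lemma}\label{hodge}
\begin{enumerate}[\rm (a)]
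\item There is an orthogonal decomposition $\Omega^p_B=\bH^p\oplus\Delta\Omega^p_B$. The space $\bH^p$ is finite dimensional, equals $\ker d\cap\ker\delta$, and is isomorphic to $H^p_B(\tF)$.
\item $\bH^0=\R$, $\bH^1=0$, and $\bH^n$ is spanned by the transverse volume form.
\item The product $(\cdot,\cdot)$ is $\Gamma$-invariant.
\item If $\cR_p\ge0$ everywhere and $\cR_p>0$ at some point, then $\bH^p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $W$ we have $d=\sum e^i\wedge X_i$, $\delta=-\sum\iota_{e_i}X_i$ and $\nabla^*\nabla=-\sum X_i^2$, where $(e_i)$ is the standard basis of $\R^n$. The $X_i$ act as skew-symmetric operators by Lemma \ref{molino}(c), so $\delta$ is adjoint to $d$. The operator $-\sum X_i^2+\cR_p+C_G$ on $W$ is elliptic and symmetric, and commutes with averaging over $G$. Averaging the decomposition into its kernel and image gives $\Omega^p_B=\bH^p\oplus\Delta\Omega^p_B$ with $\dim\bH^p<\infty$. The rest of (a) follows as usual.

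A closed basic one-form on $\tM$ is the differential of a function, which is necessarily basic. So $\bH^1=0$. Clearly $\bH^0=\R$, and the transverse Hodge star gives $\bH^n$. For $\varphi\in\Omega_B^0$, the number $\int\varphi\,d\mu$ is the unique constant $c$ with $\varphi-c\in\Delta\Omega^0_B$. This description is $\Gamma$-invariant, which gives (c). In (d), formula \eqref{weitz} gives $(\nabla h,\nabla h)+(\cR_ph,h)=0$ for $h\in\bH^p$. So $h$ is parallel and vanishes somewhere.
\end{proof}

\subsection{The harmonic projection on leafwise cohomology}

Harmonic projection is not a local operator, so it does not act on sheaf cohomology a priori. We will express it through differential operators and the inverse of $\Delta$ on one-forms. Fix $p$ and an orthonormal basis $(h_i)$ of $\bH=\bH^p$. On $\tM$, define
\[
j:\A^0\otimes\bH\to\A^p,\quad j(a\otimes h)=ah,\qquad\quad r:\A^p\to\A^0\otimes\bH,\quad r\alpha=\sum_i\langle\alpha,h_i\rangle\otimes h_i.
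\]
These morphisms do not depend on the basis. By Lemma \ref{hodge}(c) they are $\Gamma$-equivariant, so they descend to $\M$. On $\A^\bullet\otimes\bH$, the operators $d$, $\delta$ and $\Delta$ act on the first factor.

\begin{lemma}\label{local}
There are morphisms of sheaves $j_1,j_2,r_1,r_2,t_1,t_2$ on $\M$ such that
\[
dj=j_1d,\qquad \delta j=j_2d,\qquad rd=\delta r_1,\qquad r\delta=\delta r_2,\qquad rj=\id+\delta t_1+t_2d.
\]
\end{lemma}

\begin{proof}
We give $\Gamma$-equivariant formulas on $\tM$. As $dh=\delta h=0$ for $h\in\bH$, we can take $j_1(\beta\otimes h)=\beta\wedge h$ and $j_2(\beta\otimes h)=-\iota_{\beta^\sharp}h$. For basic forms $\alpha,\eta$ with $\deg\eta=\deg\alpha+1$, let $\{\alpha,\eta\}$ be the one-form $X\mapsto\langle\alpha,\iota_X\eta\rangle$. Then $\delta\{\alpha,\eta\}=\langle\alpha,\delta\eta\rangle-\langle d\alpha,\eta\rangle$, so we can take
\[
r_1\alpha=-\sum_i\{\alpha,h_i\}\otimes h_i,\qquad r_2\eta=\sum_i\{h_i,\eta\}\otimes h_i.
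\]
For $h,h'\in\bH$, there is $\psi\in\Omega^0_B$, unique up to a constant, with $\Delta\psi=\langle h,h'\rangle-(h,h')$. The form $\gamma(h,h')=d\psi$ depends bilinearly and equivariantly on $h,h'$. We have
\[
rj(a\otimes h)-a\otimes h=\sum_ia\,\delta\gamma(h,h_i)\otimes h_i.
\]
Since $a\,\delta\gamma=\delta(a\gamma)+\langle da,\gamma\rangle$, the last identity holds with
\[
t_1(a\otimes h)=\sum_ia\gamma(h,h_i)\otimes h_i,\qquad t_2(\beta\otimes h)=\sum_i\langle\beta,\gamma(h,h_i)\rangle\otimes h_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{border}
The endomorphism
\[
\mathcal D(\alpha,\beta)=\big(\Delta\alpha+j(r\alpha-\delta\beta),\ \Delta\beta-dr\alpha\big)
\]
of $\A^p\oplus(\A^1\otimes\bH)$ is of Laplace type, and its lift to $\tM$ is injective on global sections.
\end{lemma}

\begin{proof}
It differs from $\Delta\oplus\Delta$ by a first order operator with basic coefficients. Suppose that $\mathcal D(\alpha,\beta)=0$ on $\tM$, and put $\varphi=r\alpha-\delta\beta$. Then
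\[
\Delta d\varphi=d\delta(dr\alpha-\Delta\beta)=0.
\]
As $\bH^1=0$, the $\bH$-valued function $\varphi$ is constant. It equals its mean $\sum(\alpha,h_i)h_i$, which is the harmonic part $\alpha_0$ of $\alpha$. The first equation becomes $\Delta\alpha+\alpha_0=0$. The two terms are orthogonal, so both vanish, and $\alpha=0$. Then $\Delta\beta=0$, so $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E2}]
Fix $q$, tensor all the morphisms above with $\id_\E$, and keep the same letters for the maps they induce on $H^q(\M;\cdot)$. Put
\[
N^i=H^q(\M;\A^i\otimes\bH\otimes\E),\qquad Z=\ker(d:N^0\to N^1)=E_2^{0,q}(\bH\otimes\E).
\]
Since $\bH^1=0$, Theorem \ref{transfer} shows that $\Delta$ is invertible on $N^1$. Define $\Pi=\id-\delta\Delta^{-1}d$ on $N^0$. On $N^1$ the map $d\delta$ commutes with $\Delta$, hence with $\Delta^{-1}$. Using $d\delta d=\Delta d$ and $\delta d\delta=\delta\Delta$, we get
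\[
d\Pi=d-\Delta^{-1}d\delta d=0,\qquad \Pi\delta=\delta-\delta d\delta\Delta^{-1}=0,\qquad \Pi|_Z=\id.
\]
Let $\kappa=\Pi r:E_1^{p,q}(\E)\to Z$. By Lemma \ref{local},
\begin{equation}\label{rel}
\kappa d=0,\qquad\kappa\delta=0,\qquad\text{and}\qquad djz=0,\quad\delta jz=0,\quad\kappa jz=z\quad\text{for }z\in Z.
\end{equation}
So $j$ induces a map $Z\to E_2^{p,q}(\E)$, and $\kappa$ induces a left inverse of it.

By Lemma \ref{border} and Theorem \ref{transfer}, $\mathcal D$ is bijective on $E_1^{p,q}(\E)\oplus N^1$. The equation $\mathcal D(b,\beta)=(a,0)$ is equivalent to $\beta=\Delta^{-1}drb$ together with $\Delta b+j\kappa b=a$. Therefore
\[
\Theta:=\Delta+j\kappa\quad\text{is bijective on }E_1^{p,q}(\E).
\]

To prove that $Z\to E_2^{p,q}(\E)$ is onto, let $a\in E_1^{p,q}(\E)$ satisfy $da=0$. After subtracting $j\kappa a$ we may assume $\kappa a=0$, and we must show that $a$ is exact. Write $a=\Theta b$. By \eqref{rel}, $\kappa b=\kappa\Theta b=0$. Hence $a=d\delta b+c$ with $c=\delta db$. Now $dc=da=0$, $\delta c=0$ and $\kappa c=0$. So $\Theta c=0$, which gives $c=0$ and $a=d\delta b$.
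\end{proof}

\section{Transverse Bochner's method on $k$-forms}

We need two pointwise results on algebraic curvature operators in dimension $n$. Let $1\le p\le n/2$.
\begin{itemize}
\item If the curvature operator is $(n-p)$-positive, then $\cR_p$ and $\cR_{n-p}$ are positive definite. If it is $(n-p)$-nonnegative, they are nonnegative \cite{PW}.
\item If $p\ge3$, there is $\varepsilon(p,n)>0$ such that $(n-p+\varepsilon(p,n))$-positivity already makes them positive definite \cite{Wi}.
\end{itemize}
For $n\ge6$ put $\varepsilon(n)=\min\{1,\varepsilon(\lfloor n/2\rfloor,n)\}$. Recall that $l$-positivity implies $l'$-positivity for $l'\ge l$, and likewise for nonnegativity.

\subsection{Main result}

\begin{theorem}\label{main}
Let $\F$ be any Riemannian foliation of dimension $m$ and codimension $n\ge3$ on a compact connected manifold $\M$, and let $\E$ be any flat vector bundle on $\M$.
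\begin{enumerate}[\rm (a)]
\item Let $m<k<n$. Assume that $\Ric_\ch>0$, and that each $\cR_p$ with $k-m\le p\le k$ is nonnegative everywhere and positive definite at some point. Then $H^k(\M;\E)=0$.
\item If $R_\ch$ is $(n-p)$-positive for an integer $1\le p\le n/2$, then $H^k(\M;\E)=0$ for $m<k\le p$ and for $n+m-p\le k<n$.
\item Assume one of the following:
\begin{enumerate}[\rm (i)]
\item $R_\ch$ is $\lceil n/2\rceil$-positive;
\item $n\ge6$ and $R_\ch$ is $(\lceil n/2\rceil+\varepsilon(n))$-positive;
\item the sectional curvatures of the local quotients lie in $(1/4,1)$.
\end{enumerate}
Then $H^k(\M;\E)=0$ for $m<k<n$. If moreover $m\le n-2$ and $\F$ is transversally oriented, with transverse volume form $\nu$, then
\[
\nu\wedge\cdot\,:H^k(\M;\E)\longrightarrow H^{n+k}(\M;\E)
\]
is an isomorphism for $0\le k\le m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In every case $\Ric_\ch=\cR_1>0$, so \eqref{C} holds by Example \ref{hebda}.

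(a) Only the terms $E_2^{p,k-p}(\E)$ with $k-m\le p\le k$ can contribute to $H^k(\M;\E)$. They vanish by Lemma \ref{hodge}(d) and Theorem \ref{E2}.

(b) Here $\cR_i>0$ for $1\le i\le p$ and for $n-p\le i\le n-1$, so (a) applies.

(c) We first check that $\bH^p=0$ for $0<p<n$. Under (i) or (ii), $\cR_p>0$ for these $p$, and Lemma \ref{hodge}(d) applies. Under (iii), we use a theorem of Caramello and Neubauer \cite{CN}: a complete Riemannian foliation of codimension $n\ge3$ with this pinching lifts, on the universal cover, to the foliation by the fibers of a submersion onto $\mathbb S^n$. So $H^\bullet_B(\tF)=H^\bullet_{dR}(\mathbb S^n)$.

By Theorem \ref{E2}, $E_2^{p,q}(\E)$ vanishes unless $p\in\{0,n\}$ and $0\le q\le m$. This gives the first claim. The only higher differential that can be non-zero is $d_n:E_n^{0,q}\to E_n^{n,q-n+1}$, and it vanishes if $m\le n-2$. In that case
\[
H^k(\M;\E)=E_2^{0,k}(\E),\qquad H^{n+k}(\M;\E)=E_2^{n,k}(\E),\qquad 0\le k\le m.
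\]
If $\F$ is transversally oriented, $\bH^n=\R\nu$ is the trivial representation of $\Gamma$. Exterior multiplication by $\nu$ is then, up to sign, the isomorphism of Theorem \ref{E2} for $p=n$.
\end{proof}

Theorem \ref{intro} follows from (c) with $\E=\R$, since $b_{n+k}=b_{m-k}$ by Poincar\'e duality.

\begin{remark}
The products $\mathbb S^n\times L$ show that $b_0,\dots,b_m$ can be the Betti numbers of any closed connected $m$-manifold $L$. The product $\R P^n\times\mathbb S^1$ shows that the vanishing fails with integer coefficients.
\end{remark}

\begin{remark}
For $m=1$, Theorem \ref{intro} gives $b_1=1$. On the other hand $b_1=0$ on a compact K-contact manifold with $\Ric_\ch>0$, by \cite[Theorem 1.1]{BG}. So $R_\ch$ is never $\lceil n/2\rceil$-positive on a compact K-contact manifold of dimension $n+1\ge5$. For positive $R_\ch$ this also follows from \cite{MRT}, because the differential of the contact form is a non-zero basic class.
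\end{remark}

\subsection{Betti numbers of totally geodesic foliations}

We do not know whether the assumption $\Ric_\ch>0$ can be dropped from Theorem \ref{main}(a). In the setting of \cite{BG}, and for trivial coefficients, it can. In that setting the Betti numbers outside the vanishing range are bounded as well.

\begin{theorem}\label{tg}
Assume that the leaves are totally geodesic and that $\ch$ is bracket generating, of any step. If $\cR_p\ge0$ for all $0\le p\le n$ with $k-m\le p\le k$, then for every $x\in\M$,
\[
b_k(\M)\le\sum_{p=0}^n\binom{m}{k-p}\dim\ker\cR_p(x).
\]
In particular, if $R_\ch$ is $\lceil n/2\rceil$-nonnegative everywhere and $\lceil n/2\rceil$-positive at one point, then for all $k$,
\[
b_k(\M)\le\binom mk+\binom m{k-n}=b_k(\mathbb S^n\times\mathbb T^m).
\]
\end{theorem}

The proof is independent of Sections 2 and 3. It uses the adiabatic limit of \cite{MM,AK}; see \cite{Sl} for related Weitzenb\"ock formulas and vanishing results for spectral terms.

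Let $\nabla$ now be the Bott connection on $T\M$, as in \cite[Section 2.1]{BG}. It is metric, preserves $\ch$ and $\V$, and has torsion $T(X,Y)=-\pi_\V[\pi_\ch X,\pi_\ch Y]$. Split $d=d_\V+d_\ch+d_T$ into its parts of (horizontal, vertical) bidegree $(0,1)$, $(1,0)$ and $(2,-1)$. The last one has order zero. Let $D_\V$, $D_\ch$, $D_T$ be the sums of these operators with their formal adjoints on $\M$. Since $T(X,\cdot)$ is trace free, in a horizontal orthonormal frame $X_1,\dots,X_n$ we have
\[
D_\ch=\sum_ic_i\nabla_{X_i},\qquad c_i=X_i^\flat\wedge\cdot-\iota_{X_i}.
\]
Let $\nabla_\ch$ be the covariant derivative in the horizontal directions, and let $\cR$ act as $\cR_p\otimes\id$ on $\wedge^p\ch^*\otimes\wedge^q\V^*$.

\begin{lemma}\label{anti}
We have $D_\ch D_\V+D_\V D_\ch=0$, and there is an operator $S$ of order zero such that
\[
D_\ch^2=\nabla_\ch^*\nabla_\ch+\cR+d_\V S+Sd_\V.
\]
\end{lemma}

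\begin{proof}
Choose the $X_i$ projectable to a local quotient. Locally, every form is a sum of products $\alpha\wedge\beta$ with $\alpha$ basic and $\beta$ a form along the leaves. On such a product, $D_\V$ acts as $(-1)^{\deg\alpha}$ times the Hodge--de Rham operator of the leaves applied to $\beta$. For a projectable horizontal field $X$,
\[
\nabla_X(\alpha\wedge\beta)=\nabla_X\alpha\wedge\beta+\alpha\wedge\mathcal L_X\beta,
\]
where $\nabla_X\alpha$ is basic and the Lie derivative is restricted to the leaves. The leaves being totally geodesic, the flow of $X$ maps them isometrically to each other. So $\nabla_{X_i}$ commutes with $D_\V$. As $c_i$ anticommutes with $D_\V$, the first identity follows.

Next, $D_\ch^2=\nabla_\ch^*\nabla_\ch+\sum_{i<j}c_ic_jK_{ij}$ with $K_{ij}=[\nabla_{X_i},\nabla_{X_j}]-\nabla_{\pi_\ch[X_i,X_j]}$. Put $Z_{ij}=\pi_\V[X_i,X_j]=-T(X_i,X_j)$. By the formula above,
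\[
K_{ij}(\alpha\wedge\beta)=R(X_i,X_j)\alpha\wedge\beta+\alpha\wedge\mathcal L_{Z_{ij}}\beta,
\]
where $R$ is the curvature of the local quotient. The first term produces $\cR$. By Cartan's formula on the leaves, the second is $(d_\V\iota_{Z_{ij}}+\iota_{Z_{ij}}d_\V)(\alpha\wedge\beta)$. Since $c_ic_j$ commutes with $d_\V$, we can take $S=\sum_{i<j}c_ic_j\iota_{Z_{ij}}$, which does not depend on the frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tg}]
For $0<t\le1$, multiplication by $t^p$ in bidegree $(p,q)$ conjugates $d$ to $d_\V+td_\ch+t^2d_T$. By the Hodge theorem, the kernel of $D_\V+tD_\ch+t^2D_T$ on $k$-forms has dimension $b_k$. Let $\eta$ be an element of this kernel with $\|\eta\|=1$. Here norms are in $L^2(\M)$, and $C$ will denote constants independent of $t$ and $\eta$. By the first identity of Lemma \ref{anti},
\[
\|d_\V\eta\|^2+\|d_\V^*\eta\|^2+t^2\|D_\ch\eta\|^2=t^4\|D_T\eta\|^2\le Ct^4.
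\]
By the second,
\[
\|\nabla_\ch\eta\|^2+\langle\cR\eta,\eta\rangle_{L^2}\le\|D_\ch\eta\|^2+C\big(\|d_\V\eta\|+\|d_\V^*\eta\|\big)\le Ct^2.
\]
The operator $D_\V+D_\ch$ is elliptic, so $\eta$ is bounded in $H^1$ uniformly in $t$. Along a sequence $t\to0$, orthonormal bases of the kernels therefore converge in $L^2$ to $b_k$ orthonormal forms. These are annihilated by $D_\V+D_\ch$, so they are smooth. As $\cR\ge0$ on $k$-forms, they satisfy $\nabla_\ch\eta=0$ and $\cR\eta=0$.

By Chow's theorem any two points are joined by a horizontal curve. Hence a form with $\nabla_\ch\eta=0$ is determined by its value at $x$. So $b_k$ is at most the dimension of $\ker\cR$ in $\wedge^kT_x^*\M$, which is the first bound. For the second, all $\cR_p$ are nonnegative, and at a suitable point only $\cR_0$ and $\cR_n$ have a kernel.
\end{proof}

\begin{example}
The second bound is attained in all degrees at once, for all $m$ and $n$. Take real analytic one-forms $\alpha_1,\dots,\alpha_m$ on the round $\mathbb S^n$ whose differentials are linearly independent over $\R$. Give $\mathbb S^n\times\mathbb T^m\to\mathbb S^n$ the connection $(dt_l+\alpha_l)_l$ and the associated metric, for which the fibers are totally geodesic. By the Ambrose--Singer theorem the holonomy group is $\mathbb T^m$, so any two points are joined by a horizontal curve. Being real analytic, $\ch$ is then bracket generating.
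\end{example}

\appendix
\section{Appendix: Two facts about sheaf cohomology}

\begin{lemma}\label{sheaf}
Let $\cK$ denote a bounded complex of sheaves of real vector spaces.
\begin{enumerate}[\rm (a)]
\item Let $f:Y\to B$ be a smooth locally trivial fibration between simply connected manifolds, with possibly non-compact fibers. If $\cK$ has zero hypercohomology on $B$, then $f^{-1}\cK$ has zero hypercohomology on $Y$.
\item If $\cK$ is defined on $\M$ and its lift to $\tM$ has zero hypercohomology, then so has $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be the dimension of the fiber. Since $f$ is a submersion between orientable manifolds, $f^!\cK\cong f^{-1}\cK[e]$, see \cite[Section 3.3]{KS}. Poincar\'e--Verdier duality \cite[Section 3.1]{KS} gives
\[
\RHom(\R_Y,f^{-1}\cK)[e]\cong\RHom(\R_Y,f^!\cK)\cong\RHom(Rf_!\R_Y,\cK),
\]
and the left side computes the hypercohomology of $f^{-1}\cK$. The sheaves $R^if_!\R_Y$ vanish unless $0\le i\le e$. They are locally constant, with stalk the compactly supported cohomology of the fiber. As $B$ is simply connected, each is a direct sum of copies of $\R_B$. For any index set $I$,
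\[
\RHom\Big(\bigoplus_I\R_B,\cK\Big)=\prod_I\RHom(\R_B,\cK)=0.
\]
Induction over the finitely many truncations of $Rf_!\R_Y$ gives $\RHom(Rf_!\R_Y,\cK)=0$.

(b) The Cartan--Leray spectral sequence \cite[Chapter V]{Gr} converges to the hypercohomology of $\cK$ on $\M$. Its second term is the cohomology of $\Gamma$ with coefficients in the hypercohomology of the lift, and so is zero.
\end{proof}

\end{document}
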